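\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\Ya}{{\mathbb Y}^{n,m}_a}
\newcommand{\bA}{\mathbf A}
\newcommand{\be}{\mathbf e}
\newcommand{\GD}{\Gamma^{\rm D}}
\newcommand{\GN}{\Gamma^{\rm N}}
\newcommand{\mfh}{\mathfrak h}
\newcommand{\ii}{\mathrm i}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

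\title{Optimal weighted well-posedness of F. John's floating body problem for fixed objects of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that F. John's linear problem for water waves around fixed objects is well posed in weighted Sobolev spaces of every order, in any dimension and with no assumption on the solid boundary. The spaces control $n$ derivatives $\rho^a\dx$, where $\rho$ is the truncated distance to the solid boundary, and $m$ powers of the evolution operator. Lannes and Ming treated the case $a=1$, $m=n$, for two-dimensional domains with straight corners. For all $a\ge1$ we obtain well-posedness when $m\ge(2-a)n$, with growth $(1+|t|)^{(2n-m)_+}$. The condition and the growth rate are both optimal if there is a non-tangential contact point. In particular, $\rho^2$ is the smallest power of the weight for which no compatibility condition on the data is needed. For domains with straight corners we give a necessary and sufficient condition for all $a>0$: one must also have $(1-a)n\le\pi/\omega$ for each contact angle $\omega$ such that $\pi/\omega$ is not an even integer.
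\end{abstract}

\section{Introduction}

\subsection{General setting}

F. John's model \cite{John} describes small irrotational waves in the presence of partially immersed solids. Its time harmonic solutions have been studied for a long time, but the regularity theory of the Cauchy problem is recent. For fixed objects in a two-dimensional fluid of finite depth, Lannes and Ming \cite{LM} proved well-posedness in the energy space. Their main theorem gives well-posedness in partially weighted spaces of arbitrary order, provided that the solid boundary is smooth, is straight near the contact points, and meets the surface non-tangentially.

Lannes and Paulsen \cite{LP} considered a freely floating object in the same geometry. They showed that the regularity of the solution is limited in general, and obtained more regularity for small or right contact angles under compatibility conditions. Maity, Ocqueteau and Tucsnak \cite{MOT} proved well-posedness at the first two levels of regularity, and local energy decay, for a fixed two-dimensional obstacle in infinite depth. On the stationary side, Galkowski, Malagutti and Wang \cite{GMW} developed a scattering theory for the Dirichlet-Neumann operator on asymptotically conic Lipschitz domains. For the nonlinear equations with corners we refer to \cite{Poyferre}, and to \cite{KW,Ming} for the use of weights.

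We are not aware of a result of arbitrary order for general curved or three-dimensional objects, nor of one that applies to all smooth compactly supported data at a general contact angle. We give both here, and we determine which weighted spaces are preserved by the flow.

\subsection{Statement of the problem}

The horizontal variable is $x\in\RR^d$, $d\ge1$, and the vertical one is $z$. Our standing assumption only says that there is fluid below the free surface.

\begin{assumption}\label{assgen}
The fluid domain $\Omega\subset\{z<0\}$ is open and connected. The free surface $\GD$ is a non-empty open subset of $\{z=0\}$, and each of its points is the center of a ball whose lower half lies in $\Omega$. The solid boundary is $\GN=\partial\Omega\setminus\GD$.
\end{assumption}

Infinite depth, infinitely many objects, docks, cusps and fractal boundaries are all allowed. We choose the unit of time so that the acceleration of gravity is $1$. The surface elevation $\zeta$ and the trace $\psi$ of the velocity potential on $\GD$ then satisfy
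\begin{equation}\label{CP}
\dt U+\bA U=F,\qquad U_{|t=0}=U^{\rm in},\qquad
U=\begin{pmatrix}\zeta\\ \psi\end{pmatrix},\quad
\bA=\begin{pmatrix}0&-G_0\\1&0\end{pmatrix}.
\end{equation}
Here $G_0\psi=(\dz\psi^\mfh)_{|\GD}$, and $\psi^\mfh$ is the harmonic extension of $\psi$ with the variational Neumann condition on $\GN$. The energy space is $\XX=L^2(\GD)\times(\dot H^{1/2}(\GD)/\CC)$. These objects are defined in \S\ref{secenergy}.

Let $\delta=\min\{1,\operatorname{dist}(\cdot,\GN)\}$. We fix any weight $\rho\in C^\infty(\GD)$ such that
\begin{equation}\label{weight}
\rho\simeq\delta,\qquad |\dx^\alpha\rho|\le C_\alpha\,\delta^{1-|\alpha|}\quad(\alpha\in\NN^d).
\end{equation}
Such weights always exist, and the weight of \cite{LM} is one of them. For an integer $n\ge1$ and real numbers $a,m\ge0$, let $\Ya$ be the space defined by the norm
\begin{equation}\label{defY}
|U|_{\Ya}^2=|(1+|\bA|)^mU|_\XX^2+\sum_{1\le|\alpha|\le n}|\rho^{a|\alpha|}\dx^\alpha U|_\XX^2 .
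\end{equation}
We say that \eqref{CP} is \emph{well posed} in $\Ya$ if $S(t)=e^{-t\bA}$ restricts to a strongly continuous group on this space.

\subsection{Presentation of the results}

\subsubsection{The role of the geometry}

The main theorem of \cite[\S6.3]{LM} propagates the quantities $(\rho\dx)^j\bA^kU\in\XX$, $j+k\le n$, which corresponds to $a=1$ and $m=n$. Its proof rests on commutator estimates for $G_0$ and $\rho\dx$, which come from the dilation invariance of a sector.

\medbreak\noindent
{\bf Question 1.} Does weighted well-posedness require any structure of the solid boundary?
\medbreak

It does not. The following statement summarizes Theorem \ref{thmain}; the spaces of \cite{LM} are treated in Corollary \ref{corLM}.

\begin{theorem*}
Under Assumption \ref{assgen}, let $a\ge1$ and $m\ge(2-a)n$. Then \eqref{CP} is well posed in $\Ya$, and the norm of $S(t)$ on this space is at most $C(1+|t|)^{(2n-m)_+}$.
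\end{theorem*}

The idea of paying for weighted derivatives with time regularity is taken from \cite{LM}, but we implement it differently. We cover $\GD$ by Whitney discs and, on each disc, we split the solution according to its time frequency. Waves that have time to cross the disc are estimated by ellipticity, and the others by a local propagation estimate. Neither estimate sees $\GN$.

\subsubsection{Compatibility conditions and the optimal weight}

The first term in \eqref{defY} hides nonlocal compatibility conditions, whose description is listed as an open problem in \cite[\S6.3]{LM}. They are restrictive. For most angles, non-negative test functions $\psi\neq0$ violate them when $m$ is large, and for an obtuse angle this happens for $m=2$ already (Remark \ref{remtest}).

\medbreak\noindent
{\bf Question 2.} How many powers of $\bA$ are needed, and can one do without them?
\medbreak

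The theorem above allows $a=2$ and $m=0$. The space is then given by the conditions $\rho^{2|\alpha|}\dx^\alpha U\in\XX$, $|\alpha|\le n$, and contains all test functions. Theorem \ref{thsharp} shows that one cannot go further.

\begin{theorem*}
Let $a\ge1$ and assume that there is a non-tangential contact point. Then the condition $m\ge(2-a)n$ is necessary, and the growth rate $(1+|t|)^{(2n-m)_+}$ is attained.
\end{theorem*}

These exponents have a simple meaning. A wave of time frequency $\sigma$ has wave number $\sigma^2$ and group velocity $1/(2\sigma)$. If it starts at the contact line, it is at distance $t/(2\sigma)$ at time $t$, and $\rho^a\dx$ then acts on it with size $t^a\sigma^{2-a}$. This mechanism is also behind the rapid oscillations found near a wavemaker in \cite{Roberts,JSM}. Related interplays between weights and propagation at spatial infinity are studied in \cite{Nguyen,Zhu}.

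\subsubsection{Weaker weights and the contact angles}

When $a<1$, the norm \eqref{defY} detects the singularities of the potential at the contact line, and the geometry has to play a role.

\medbreak\noindent
{\bf Question 3.} In the corner domains of \cite{LM}, what is the full range of admissible exponents?
\medbreak

The answer is given by Theorem \ref{thcorner}, which also treats $a=0$ when $m\ge2n$.

\begin{theorem*}
Let $\Omega$ be a two-dimensional domain with straight corners, and let $a>0$. Then \eqref{CP} is well posed in $\Ya$ if and only if $m\ge(2-a)n$ and, for each contact angle $\omega$, either $(1-a)n\le\pi/\omega$ or $\pi/\omega$ is an even integer.
\end{theorem*}

The proof uses Kondrat'ev's Mellin method \cite{Kondratiev}. The angles $\pi/(2q)$ are known to be special in the sloping beach problem \cite{Hanson} and in Steklov spectral asymptotics \cite{LPPS}. We do not treat $a<1$ for other geometries, nor the case $a=0$, $m<2n$, and we do not characterize the domains of the powers of $G_0$.

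\subsection{Organization of the paper}

Section \ref{secspaces} sets up the problem in a general domain and localizes the weighted norms. The two local estimates are proved in Section \ref{seclocal} and combined in Section \ref{secWP}, which contains the main result. Its optimality is shown in Section \ref{secsharp}. Section \ref{seccorner} deals with $a<1$.

\subsection{Notations}

- Functions are complex valued, and $\NN=\{0,1,\dots\}$.\\
- We write $A\lesssim B$ if $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. The constant may depend on $\Omega$, $\rho$, $a$, $m$, $n$ and on fixed cutoffs. It never depends on the time, the frequency, or the index $i$ of a Whitney disc.\\
- We set $\langle t\rangle=1+|t|$ and $s_+=\max\{s,0\}$.\\
- We set $D_R=\{x\in\RR^d:|x|<R\}$ and $B_R=\{X=(x,z):|X|<R,\ z<0\}$.\\
- We set $Z^\alpha=\rho^{a|\alpha|}\dx^\alpha$ and $N_j(U)=\sum_{|\alpha|=j}|Z^\alpha U|_\XX$. A norm is $+\infty$ on distributions outside the corresponding space.

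\section{The functional setting in general domains}\label{secspaces}

In \S\ref{secenergy} we construct the group $S(t)$ on the energy space. The construction is variational, as is usual for rough boundaries \cite{ABZ,AE}. In \S\ref{secwhitney} we compare the weighted norms with sums of local norms.

\subsection{The Dirichlet-Neumann operator and the energy space}\label{secenergy}

Let $\dot H^1(\Omega)=\{\phi\in L^1_{\rm loc}(\Omega):\nabla\phi\in L^2(\Omega)\}$. The quotient $\dot H^1(\Omega)/\CC$ is a Hilbert space, and convergence in it implies convergence of suitable representatives in $L^2_{\rm loc}(\Omega)$ \cite{DL}. By Poincar\'e's inequality, these representatives converge in $H^1$ of every half-ball contained in $\Omega$. Traces on $\GD$ are therefore defined in $H^{1/2}_{\rm loc}(\GD)$, and the functions with constant trace form a closed subspace.

We call $\dot H^{1/2}(\GD)$ the space of traces. For $\psi$ in this space, $\psi^\mfh$ is the extension of least Dirichlet energy, and $|\psi|_{\dot H^{1/2}}=\|\nabla\psi^\mfh\|_{L^2(\Omega)}$. Then $\XX$ is a Hilbert space. In the domains of \cite{LM}, this semi-norm is equivalent to the explicit one used there, by \cite[\S\S2.5--2.6]{LM}.

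The map $J$ sending $\zeta\in L^2\cap\dot H^{1/2}$ to its class is a closed, densely defined operator from $L^2(\GD)$ to $\dot H^{1/2}(\GD)/\CC$. We define $G_0=J^*$. Thus $G_0\psi=h$ means that $h\in L^2(\GD)$ and
\[
\int_\Omega\nabla\psi^\mfh\cdot\nabla\bar v=\int_{\GD}h\bar v
\qquad\text{for all }v\in\mathcal V:=\{v\in\dot H^1(\Omega):v_{|\GD}\in L^2(\GD)\}.
\]
The operator $\bA(\zeta,\psi)=(-J^*\psi,J\zeta)$ is skew-adjoint on $\XX$, and $G=J^*J$ is self-adjoint and non-negative on $L^2(\GD)$. Hence $S(t)$ is a unitary group, and the unique weak solution of \eqref{CP} in $C(\RR^+;\XX)$ is
\begin{equation}\label{duhamel}
U(t)=S(t)U^{\rm in}+\int_0^tS(t-t')F(t')\,{\rm d}t'.
\end{equation}
The additive constant in $\psi(t)$ plays no role in our norms. It can be fixed, as in \cite{LM}, by requiring the second equation of \eqref{CP} to hold exactly.

We write $\XX^m=D(|\bA|^m)$, with norm $|(1+|\bA|)^mU|_\XX$, and $\XX^\infty=\bigcap_m\XX^m$. Since the $Z^\alpha$ are continuous on distributions, $\Ya$ is a Hilbert space.

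The letter $\sigma$ always denotes a dyadic number $1,2,4,\dots$. Let $\Pi_1$ be the spectral projector of $|\bA|$ on $[0,1]$, and $\Pi_\sigma$ the one on $(\sigma/2,\sigma]$ for $\sigma\ge2$. Then $|U|_{\XX^m}^2\simeq\sum_\sigma\sigma^{2m}|\Pi_\sigma U|_\XX^2$. We say that $V$ has \emph{frequency at most $\sigma$} if $\Pi_{\sigma'}V=0$ for all $\sigma'>\sigma$.

\subsection{Localization of the weighted norms}\label{secwhitney}

By Vitali's lemma, there are points $x_i\in\GD$ such that, with $r_i=\delta(x_i)/10$, the discs $x_i+r_iD_1$ cover $\GD$ and the discs $x_i+r_iD_{1/5}$ are disjoint. The half-ball $x_i+r_iB_{10}$ meets $\Omega$ and avoids $\partial\Omega$. It therefore lies in $\Omega$, and its flat face lies in $\GD$.

On $x_i+r_i\overline{B_5}$ we have $5r_i\le\delta\le15r_i$. These sets thus have bounded overlap and form a locally finite family in $\Omega\cup\GD$. There is a smooth partition of unity $(\theta_i)$ on $\GD$, with $\theta_i$ supported in $x_i+r_iD_{3/2}$ and $|\dx^\alpha\theta_i|\lesssim r_i^{-|\alpha|}$. The function $\sum r_i\theta_i$ is an example of a weight satisfying \eqref{weight}.

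We rescale on each disc by
\[
T_iU=\big(r_i^{d/2}\zeta(x_i+r_i\,\cdot),\ r_i^{(d-1)/2}\psi(x_i+r_i\,\cdot)\big),
\]
the potential $\psi^\mfh$ being rescaled like $\psi$. This preserves the energy. It also preserves the equations if $t$ is replaced by $t/\sqrt{r_i}$, and $\bA$ by $\sqrt{r_i}\bA$. For $s\ge0$ and $2\le R\le5$, let
\begin{gather*}
|U|_{i,s,R}=|T_iU|_{H^s(D_R)\times(H^{s+1/2}(D_R)/\CC)},\\
e_i(U)^2=\int_{x_i+r_iD_5}|\zeta|^2+\int_{x_i+r_iB_5}|\nabla\psi^\mfh|^2 .
\end{gather*}
The trace theorem on $B_5$ and the bounded overlap give
\begin{equation}\label{overlap}
|U|_{i,0,R}\lesssim e_i(U),\qquad \sum_ie_i(U)^2\lesssim|U|_\XX^2 .
\end{equation}
For a given order $1\le j\le n$, which we omit from the notation, we set
\[
P_{i,R}(U)=r_i^{(a-1)j}|U|_{i,j,R},\qquad Q_{i,R}(U)=\sum_{|\alpha|=j}|Z^\alpha U|_{i,0,R}.
\]

\begin{lemma}\label{lemloc}
Let $a\ge0$ and $U\in\XX$. Then
\begin{gather}
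Q_{i,R}(U)\lesssim P_{i,R}(U)\lesssim Q_{i,R}(U)+r_i^{(a-1)j}e_i(U),\label{PQ}\\
\sum_iQ_{i,4}(U)^2\lesssim N_j(U)^2\lesssim\sum_iP_{i,2}(U)^2.\label{glue}
\end{gather}
\end{lemma}

\begin{proof}
For $|\alpha|=j$ we have $T_iZ^\alpha U=r_i^{(a-1)j}w_i\dx^\alpha T_iU$, with $w_i=(\rho(x_i+r_i\,\cdot)/r_i)^{aj}$. By \eqref{weight}, $w_i$ and $1/w_i$ are bounded on $D_5$ with all their derivatives, uniformly in $i$. Since $\dx^\alpha$ kills constants,
\begin{equation}\label{full}
|T_iZ^\alpha U|_{L^2(D_R)\times H^{1/2}(D_R)}\lesssim P_{i,R}(U),
\end{equation}
which contains the first inequality of \eqref{PQ}.

For the second one, let $(\tilde\zeta,\tilde\psi)=T_iU$, with $\tilde\psi$ of mean zero on $D_R$. The norm $|U|_{i,j,R}$ is controlled by $e_i(U)$ and the $L^2\times H^{1/2}$ norms of the $w_i\dx^\alpha T_iU$. The only part of these norms not seen by $Q_{i,R}$ is an additive constant in $w_i\dx^\alpha\tilde\psi$. It is controlled by $\int\vartheta w_i\dx^\alpha\tilde\psi$, where $\vartheta\in C_c^\infty(D_1)$ has integral $1$. After integration by parts, this integral is $O(e_i(U))$.

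The first inequality of \eqref{glue} is \eqref{overlap} applied to $Z^\alpha U$. In the second one, only the component $f=Z^\alpha\psi$ needs an argument. By \eqref{full} and scaling, $\theta_if$ is the trace of an $H^1$ function vanishing outside $x_i+r_iB_3$, with Dirichlet energy $\lesssim P_{i,2}(U)^2$. The sum of these functions has trace $f$, and the bounded overlap gives the estimate.
\end{proof}

\section{Local estimates near the free surface}\label{seclocal}

On a rescaled Whitney disc, $G_0$ agrees with a Fourier multiplier up to a smooth error, controlled by the local energy. We recall this in \S\ref{secpseudo}, and deduce an elliptic estimate in \S\ref{secell} and a propagation estimate in \S\ref{secprop}.

\subsection{Comparison with the half-space}\label{secpseudo}

Let $\Lambda$ be a Fourier multiplier on $\RR^d$ whose symbol is smooth, positive, and equal to $|\xi|^{1/2}$ for $|\xi|\ge1$. We use two standard facts: if $\chi\in C_c^\infty$, then $[\Lambda,\chi]$ has order $-1/2$; and the powers of $\Lambda$ are smoothing between cutoffs with disjoint supports.

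\begin{lemma}\label{lempseudo}
Let $\phi\in H^1(B_5)$ be harmonic, with trace $\psi$ and weak normal derivative $h$ on $D_5$. Let $\chi\in C_c^\infty(D_5)$ be equal to $1$ near $\overline{D_R}$. Then, for every $s\ge0$,
\[
|h-\Lambda^2(\chi\psi)|_{H^s(D_R)}\le C_s\|\phi\|_{H^1(B_5)}.
\]
\end{lemma}

\begin{proof}
The function $\phi-e^{z|D|}(\chi\psi)$ is harmonic, its $H^1(B_5)$ norm is $\lesssim\|\phi\|_{H^1}$, and its trace vanishes near $\overline{D_R}$. Its odd extension is thus harmonic near $\overline{D_R}\times\{0\}$, and interior estimates bound all the derivatives of $h-|D|(\chi\psi)$ on $D_R$. Finally, $|D|-\Lambda^2$ maps $L^2$ into every $H^s$.
\end{proof}

\subsection{The elliptic estimate}\label{secell}

\begin{proposition}\label{propell}
Let $l\in\NN$ and $U\in\XX^{2l}$. Then
\[
|U|_{i,l,4}\lesssim\sum_{k=0}^{2l}r_i^{k/2}e_i(\bA^kU).
\]
\end{proposition}

\begin{proof}
Lemma \ref{lempseudo} and the pseudolocality of $\Lambda^{-2}$ give, for $R<R'<5$,
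\[
|\psi|_{H^{s+1}(D_R)}\lesssim|h|_{H^s(D_{R'})}+\|\phi\|_{H^1(B_5)}.
\]
We apply this to the rescaled potential, normalized to have mean zero. Since $\bA U=(-G_0\psi,\zeta)$, we obtain
\[
|U|_{i,s+1/2,R}\lesssim r_i^{1/2}|\bA U|_{i,s,R'}+e_i(U).
\]
It remains to iterate $2l$ times, with radii increasing in $[4,5)$, and to use \eqref{overlap}.
\end{proof}

If $V$ has frequency at most $\sigma$, we set $c_i(V,\sigma)=\sum_{k=0}^{2n+2}\sigma^{-k}e_i(\bA^kV)$. The proposition and \eqref{overlap} yield the Bernstein type inequalities
\begin{equation}\label{bern}
|V|_{i,l,4}\lesssim(1+r_i\sigma^2)^l\,c_i(V,\sigma)\quad(0\le l\le n+1),\qquad
\sum_ic_i(V,\sigma)^2\lesssim|V|_\XX^2 .
\end{equation}

\subsection{The propagation estimate}\label{secprop}

Fix $t\ge0$, let $\tau=\langle t\rangle$, and define the semi-norms
\[
E_i(U)=e_i(U)+e_i(S(t)U)+\frac1\tau\int_0^\tau e_i(S(t')U)\,{\rm d}t'.
\]
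By \eqref{overlap}, Jensen's inequality and the conservation of energy,
\begin{equation}\label{sumE}
\sum_iE_i(U)^2\lesssim|U|_\XX^2 .
\end{equation}

\begin{proposition}\label{propprop}
Let $a\ge0$, $1\le j\le n$ and $U\in\XX$. Then
\[
P_{i,2}(S(t)U)\lesssim Q_{i,4}(U)+\tau^{2j}r_i^{(a-2)j}E_i(U).
\]
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. Let $T=\tau/\sqrt{r_i}\ge1$. For $0\le s\le T$, write
\[
(\zeta,\psi)(s)=T_iS(\sqrt{r_i}\,s)U,\qquad e(s)=e_i(S(\sqrt{r_i}\,s)U).
\]
We choose the representative $\psi(s)$ of mean zero on $D_5$. The rescaled potential then has $H^1(B_5)$ norm $\lesssim e(s)$. If $h$ is its normal derivative and $\zeta_{\rm av}$ is the mean of $\zeta$ on $D_5$, then
\[
\partial_s\zeta=h,\qquad\partial_s\psi=-\zeta+\zeta_{\rm av}
\]
in the sense of distributions. This is clear for $U\in\XX^1$, and follows by density in general.

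Take $\chi\in C_c^\infty(D_4)$ equal to $1$ near $\overline{D_3}$, and set $u_\pm=\chi\zeta\pm\ii\Lambda(\chi\psi)$. These functions belong to $C([0,T];L^2(\RR^d))$, with $|u_\pm(s)|_{L^2}\lesssim e(s)$, and
\[
(\partial_s\pm\ii\Lambda)u_\pm=f_\pm,\qquad f_\pm=\chi h-\Lambda^2(\chi\psi)\pm\ii\zeta_{\rm av}\Lambda\chi .
\]
By Lemma \ref{lempseudo}, every Sobolev norm of $f_\pm(s)$ on $D_3$ is $O(e(s))$.

Choose $\chi_0,\dots,\chi_{2j}\in C_c^\infty(D_3)$, with $\chi_{k-1}=1$ near the support of $\chi_k$ and $\chi_{2j}=1$ near $\overline{D_2}$. For $k\ge1$,
\[
(\partial_s\pm\ii\Lambda)(\chi_ku_\pm)=\chi_kf_\pm\pm\ii[\Lambda,\chi_k]\chi_{k-1}u_\pm\mp\ii\chi_k\Lambda(1-\chi_{k-1})u_\pm .
\]
The commutator gains half a derivative and the last operator is smoothing. Moreover $u_\pm(0)\in H^j$ by \eqref{PQ}, and $e^{\mp\ii s\Lambda}$ is unitary on every Sobolev space. By Duhamel's formula and induction on $k$, we get $\chi_ku_\pm\in C([0,T];H^{k/2})$, and $y_k=\sum_\pm|\chi_ku_\pm|_{H^{k/2}}$ satisfies
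\[
y_k(s)\le y_k(0)+C\int_0^s(y_{k-1}+e),\qquad y_0\lesssim e.
\]
We iterate this inequality and use $T^{2j-k}\langle\xi\rangle^{k/2}\le\langle\xi\rangle^j+T^{2j}$. This gives
\[
y_{2j}(s)\lesssim\sum_{k=1}^{2j}T^{2j-k}y_k(0)+T^{2j-1}\int_0^Te
\lesssim|U|_{i,j,4}+T^{2j}\Big(e(0)+\frac1T\int_0^Te\Big).
\]
Since $2\chi\zeta=u_++u_-$ and $2\ii\chi\psi=\Lambda^{-1}(u_+-u_-)$, the norm of $(\zeta,\psi)(s)$ in $H^j(D_2)\times H^{j+1/2}(D_2)$ is $\lesssim y_{2j}(s)+e(s)$. Taking $s=t/\sqrt{r_i}$, we obtain
\[
|S(t)U|_{i,j,2}\lesssim|U|_{i,j,4}+\tau^{2j}r_i^{-j}E_i(U).
\]
We multiply by $r_i^{(a-1)j}$ and conclude with \eqref{PQ}.
\end{proof}

\section{Well-posedness in weighted spaces}\label{secWP}

In \S\ref{seckey} we control, on each disc, the waves that are shorter than the disc. This step holds for all $a\ge0$. When $a\ge1$, the longer waves are controlled by \eqref{bern}, and the main result follows in \S\ref{secmain}.

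\subsection{A key proposition}\label{seckey}

Fix $\kappa\in(0,1]$, and define the low frequency projector attached to the $i$-th disc by
\[
L_i=\sum_{\sigma:\ r_i\sigma^2\le\kappa}\Pi_\sigma .
\]

\begin{proposition}\label{propkey}
Let $a\ge0$, $1\le j\le n$, $m>0$ and $m\ge(2-a)j$. For all $U\in\XX^m$ and $t\ge0$,
\[
\sum_iP_{i,2}\big((1-L_i)S(t)U\big)^2\lesssim N_j(U)^2+\sum_iQ_{i,4}(L_iU)^2+\langle t\rangle^{2(2j-m)_+}|U|_{\XX^m}^2,
\]
with a constant that may depend on $\kappa$.
\end{proposition}

\begin{proof}
Let $\tau=\langle t\rangle$ and $U_\sigma=\Pi_\sigma U$. We decompose $1-L_i=M_i+H_i$, where
\[
M_i=\sum_{r_i\sigma^2>\kappa,\ r_i\sigma\le\tau}\Pi_\sigma,\qquad H_i=\sum_{r_i\sigma>\tau}\Pi_\sigma .
\]
These projectors commute with the group.

\medskip\noindent{\bf Step 1.} Intermediate frequencies. Let $b_{i,\sigma}=(r_i\sigma^2)^jc_i(U_\sigma,\sigma)$. For the frequencies in $M_i$, \eqref{bern} gives
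\[
|U_\sigma|_{i,j\pm1,4}\lesssim(r_i\sigma^2)^{\pm1}b_{i,\sigma}.
\]
Normalize the second component of $T_iU_\sigma$ to have mean zero on $D_4$, and extend $T_iU_\sigma$ from $D_4$ to $\RR^d$ by a fixed Sobolev extension operator. For $\sigma\le\sigma'$, the scalar product in $H^j\times H^{j+1/2}$ of two such extensions is $O((\sigma/\sigma')^2b_{i,\sigma}b_{i,\sigma'})$, as one sees by moving one derivative onto the lower frequency. By Schur's test,
\[
|M_iU|_{i,j,4}^2\lesssim\sum_{r_i\sigma\le\tau}b_{i,\sigma}^2 .
\]
We claim that $r_i^{aj}\sigma^{2j}\le\tau^{(2j-m)_+}\sigma^m$ when $r_i\sigma\le\tau$. This is clear if $m\ge2j$. Otherwise, $aj\ge2j-m$ gives $r_i^{aj}\sigma^{2j}\le(r_i\sigma)^{2j-m}\sigma^m$. Summing over $i$ with \eqref{bern}, we get
\begin{equation}\label{mid}
\sum_iP_{i,4}(M_iU)^2\lesssim\tau^{2(2j-m)_+}|U|_{\XX^m}^2 .
\end{equation}
The same bound holds for $M_iS(t)U$, because $S(t)$ is unitary on $\XX^m$.

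\medskip\noindent{\bf Step 2.} High frequencies. We apply Proposition \ref{propprop} to $H_iU=U-L_iU-M_iU$. Since $r_i^{(a-2)j}\le r_i^{-m}$,
\[
P_{i,2}(S(t)H_iU)\lesssim Q_{i,4}(U)+Q_{i,4}(L_iU)+Q_{i,4}(M_iU)+\tau^{2j}r_i^{-m}E_i(H_iU).
\]
The first and third terms are controlled in $\ell^2$ by Lemma \ref{lemloc} and \eqref{mid}, and the second one appears in the statement. For the last one, the Cauchy-Schwarz inequality and $m>0$ give
\[
E_i(H_iU)^2\le\Big(\sum_{\sigma>\tau/r_i}E_i(U_\sigma)\Big)^2\lesssim\Big(\frac{r_i}\tau\Big)^{2m}\sum_\sigma\sigma^{2m}E_i(U_\sigma)^2 .
\]
By \eqref{sumE}, the sum of the squares of the last terms is thus $\lesssim\tau^{2(2j-m)}|U|_{\XX^m}^2$.
\end{proof}

\subsection{Main result}\label{secmain}

\begin{theorem}\label{thmain}
Let Assumption \ref{assgen} hold, and let $n\ge1$, $a\ge1$ and $m\ge(2-a)_+n$. Then \eqref{CP} is well posed in $\Ya$. If $U^{\rm in}\in\Ya$ and $F\in L^1_{\rm loc}([0,\infty);\Ya)$, the solution belongs to $C([0,\infty);\Ya)$ and satisfies
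\begin{equation}\label{mainest}
|U(t)|_{\Ya}\le C\langle t\rangle^{(2n-m)_+}|U^{\rm in}|_{\Ya}
+C\int_0^t\langle t-t'\rangle^{(2n-m)_+}|F(t')|_{\Ya}\,{\rm d}t'.
\end{equation}
The constant $C$ depends only on $d,n,a,m$ and the constants in \eqref{weight}.
\end{theorem}

\begin{proof}
Let $1\le j\le n$, so that $m\ge(2-a)j$. We show that, for $t\ge0$,
\begin{equation}\label{Nj}
N_j(S(t)U)\lesssim N_j(U)+\langle t\rangle^{(2j-m)_+}|U|_{\XX^m}.
\end{equation}
If $m=0$, then $a\ge2$ and $r_i^{(a-2)j}\le1$. The estimate follows from Proposition \ref{propprop}, \eqref{glue} and \eqref{sumE}.

If $m>0$, take $\kappa=1$. Since $r_i^{(a-1)j}\le1$, \eqref{bern} gives $P_{i,4}(L_iU)\lesssim\sum_\sigma c_i(\Pi_\sigma U,\sigma)$. By Minkowski's inequality,
\[
\Big(\sum_iP_{i,4}(L_iU)^2\Big)^{1/2}\lesssim\sum_\sigma|\Pi_\sigma U|_\XX\lesssim|U|_{\XX^m}.
\]
The same holds for $S(t)U$, and \eqref{Nj} follows from Proposition \ref{propkey} and Lemma \ref{lemloc}. All the constants so far come from estimates on $B_5$, from the overlap of the covering, and from \eqref{weight}.

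The symmetry $(\zeta,\psi)\mapsto(\zeta,-\psi)$ reverses time. Hence $S(t)$ has norm at most $C\langle t\rangle^{(2n-m)_+}$ on $\Ya$ for all $t\in\RR$. Its orbits are locally bounded in this Hilbert space and continuous in $\XX$, so they are weakly continuous in $\Ya$. A weakly continuous semigroup on a Banach space is strongly continuous \cite[Theorem I.5.8]{EN}. Formula \eqref{duhamel} then gives the statement with a source term.
\end{proof}

Following \cite{LM}, let $(\rho\dx)^\alpha=(\rho\partial_1)^{\alpha_1}\cdots(\rho\partial_d)^{\alpha_d}$ and define
\[
|U|_{\YY^n}=\sum_{|\alpha|+k\le n}|(\rho\dx)^\alpha\bA^kU|_\XX,\qquad
\mathcal N^n(U(t))=\sum_{l=0}^n|\dt^lU(t)|_{\YY^{n-l}},
\]
as well as $\mathbb W^n_T=\bigcap_{l\le n}C^l([0,T];\YY^{n-l})$.

\begin{corollary}\label{corLM}
Let Assumption \ref{assgen} hold. If $U^{\rm in}\in\YY^n$ and $F\in\mathbb W^n_T$, then the solution of \eqref{CP} belongs to $\mathbb W_T^n$, and
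\[
\mathcal N^n(U(t))\le C\langle t\rangle^n\mathcal N^n(U(0))+C\int_0^t\langle t-t'\rangle^n\mathcal N^n(F(t'))\,{\rm d}t'.
\]
\end{corollary}

\begin{proof}
Take $a=1$ and $|\alpha|=j\ge2$. After rescaling, $(\rho\dx)^\alpha-Z^\alpha$ only contains derivatives of orders $1$ to $j-1$, with uniformly smooth coefficients. The proof of Lemma \ref{lemloc} therefore gives
\[
|(\rho\dx)^\alpha U-Z^\alpha U|_\XX^2\lesssim\sum_i|U|_{i,j-1,2}^2\lesssim N_{j-1}(U)^2+|U|_\XX^2 .
\]
By induction on $j$, we get $|U|_{\YY^n}\simeq\sum_{k\le n}|\bA^kU|_{\YY_1^{n-k,n-k}}$, where $\YY_1^{0,0}=\XX$. By Theorem \ref{thmain}, $S(t)$ is a strongly continuous group on each $\YY^l$, of norm $\lesssim\langle t\rangle^l$. Since $\bA$ maps $\YY^l$ continuously into $\YY^{l-1}$, the equation gives $U\in\mathbb W^n_T$. The estimate follows from \eqref{duhamel} applied to each $\dt^lU$.
\end{proof}

\begin{remark}
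On $\YY^n$, the norm $\sup_t\langle t\rangle^{-n}|S(t)U|_{\YY^n}$ is equivalent to the original one. For this norm, $S(t)$ is bounded by $\langle t\rangle^n$ with constant $1$.
\end{remark}

\section{Optimality of the exponents}\label{secsharp}

We construct in \S\ref{secpacket} a wave packet that leaves the contact line, and we use it in \S\ref{seclower} to bound $S(t)$ from below. We need one non-tangential contact point, in the following weak sense.

\begin{assumption}\label{asscontact}
Assumption \ref{assgen} holds, and there are ${\rm c}\in\GN$, a horizontal unit vector $\be$ and $\eta\in(0,1/2)$ such that ${\rm c}+y\be\in\GD$ and $\delta({\rm c}+y\be)\ge2\eta y$ for $0<y\le\eta$.
\end{assumption}

\subsection{An outgoing wave packet}\label{secpacket}

\begin{proposition}\label{proppacket}
Let Assumption \ref{asscontact} hold and $a\ge0$. For all large $\sigma$ there is $V\in\XX$, of frequency at most $2\sigma$ and with $|V|_\XX\lesssim1$, such that
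\begin{gather}
\sum_{r_i\ge\sigma^{-3/2}}c_i(V,2\sigma)^2=O(\sigma^{-\infty}),\label{conc}\\
N_n(S(t)V)\gtrsim t^{an}\sigma^{(2-a)n}\qquad(0<t\le\eta\sigma).\label{out}
\end{gather}
\end{proposition}

\begin{proof}
We take ${\rm c}=0$ and $\be$ along the first axis. A quantity is called negligible if it is $O(\sigma^{-\infty})$.

\medskip\noindent{\bf Step 1.} A packet in the half-space. Let $b\in C_c^\infty(D_1)$ with $|b|_{L^2}=1$, and write $\xi'=\sigma^{-7/4}(\xi-\sigma^2\be)$. For $z\le0$ we set
\[
\phi^0(t,x,z)=(2\pi\sigma^{7/4})^{-d/2}\int e^{\ii(x\cdot\xi-\sigma^{-3/2}\xi_1-t|\xi|^{1/2})}e^{z|\xi|}|\xi|^{-1/2}b(\xi')\,{\rm d}\xi,
\]
and $\zeta^0=-\dt\phi^0_{|z=0}$. Then $\phi^0$ is harmonic, $\dt\zeta^0=\dz\phi^0_{|z=0}$, and $|\zeta^0|_{L^2}=\|\nabla\phi^0\|_{L^2}=1$.

For $t\in I=[-\sigma^{-1/2},\eta\sigma]$, let $y=y(t)=\sigma^{-3/2}+t/(2\sigma)$. We have $\sigma^{-3/2}/2\le y\le\eta$ and $|t|\le2\sigma y$. Let $\chi(t,X)=\chi_0((X-y\be)/(\eta y))$, where $\chi_0$ is smooth, compactly supported in the unit ball, and equal to $1$ on the ball of radius $1/2$. The part of the support of $\chi$ in $\{z\le0\}$ lies in $\Omega\cup\GD$, and $\delta\ge\eta y$ there.

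As a function of $\xi'$, the phase has gradient
\[
\sigma^{7/4}\big(x-y\be+O(\sigma^{-1/4}y)\big),
\]
and its higher derivatives are $O(\sigma^{7/4}y)$. If $|x-y\be|\ge\eta y/4$, each integration by parts thus gains a factor $(\sigma^{7/4}|x-y\be|)^{-1}\lesssim\sigma^{-1/4}$. Moreover, $e^{z|\xi|}$ and its $\xi'$-derivatives are $O(e^{-\sigma^2|z|/2})$, which is negligible if $|z|\ge\eta y/4$. Hence $(1-\chi)\phi^0$ and its time derivatives are negligible in every Sobolev space of the half-space, uniformly on $I$. The same holds on $\RR^d$ for $(1-\chi)\zeta^0$ and $(1-\chi)\partial_1^{-n}\zeta^0$.

\medskip\noindent{\bf Step 2.} An approximate solution in $\Omega$. Let $\phi^1=\chi\phi^0$ and $\zeta^1=\chi\zeta^0$. The trace of $\phi^1$ need not belong to the domain of $G_0$, so we correct it. The function $\beta=\int_{-\infty}^z\Delta\phi^1\,{\rm d}z'$ is negligible with its derivatives. The field $\mathbf u=\nabla\phi^1-\beta\be_z$ is divergence free and vanishes outside $y\be+\eta yB_1$. Therefore
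\[
\int_\Omega\mathbf u\cdot\nabla\bar v=\int_{\GD}(\mathbf u\cdot\be_z)\bar v\qquad\text{for all }v\in\dot H^1(\Omega).
\]
It follows that the orthogonal projection of $\mathbf u$ on $\nabla\dot H^1(\Omega)$ has the form $\nabla(\psi^1)^\mfh$, with $G_0\psi^1=\mathbf u\cdot\be_z$. Its $L^2$ distance to $\nabla\phi^1$ is at most $\|\beta\|_{L^2}$, and similarly for the time derivatives. Thus $W=(\zeta^1,\psi^1)$ belongs to $C^1(I;\XX)\cap C(I;\XX^1)$, and $\dt W+\bA W$ is negligible in $\XX$. By \eqref{duhamel},
\begin{equation}\label{approx}
|S(t)W(0)-W(t)|_\XX=O(\sigma^{-\infty})\qquad(t\in I).
\end{equation}

\medskip\noindent{\bf Step 3.} Frequency localization. Let $\vartheta$ be a Schwartz function such that $\int\vartheta(s)e^{-\ii s\mu}{\rm d}s$ is supported in $0<\mu<2$ and equals $1$ near $\mu=1$. Set
\[
V=\int\vartheta(s)S(s/\sigma)W(0)\,{\rm d}s.
\]
Then $V$ has frequency at most $2\sigma$ and $|V|_\XX\lesssim1$. By \eqref{approx}, we have in $\XX$
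\[
\sigma^{-k}\bA^kV=\int_{|s|\le\sigma^{1/2}}\vartheta^{(k)}(s)W(s/\sigma)\,{\rm d}s+O(\sigma^{-\infty}).
\]
At these times, $\zeta^1$ and $\phi^1$ are supported in $\{|X|\le3\sigma^{-3/2}\}$. This set does not meet $x_i+r_i\overline{B_5}$ when $r_i\ge\sigma^{-3/2}$, which proves \eqref{conc}. Since $\int\vartheta(s)\phi^0(s/\sigma){\rm d}s=\phi^0(0)$, and likewise for $\zeta^0$, the case $k=0$ also shows that $V-W(0)$ is negligible.

\medskip\noindent{\bf Step 4.} The lower bound. By \eqref{approx}, the first component $\zeta$ of $S(t)V$ equals $\zeta^1(t)$ up to a negligible error in $L^2$. The test function $w=\chi\partial_1^{-n}\zeta^0$ satisfies $|w|_{L^2}\lesssim\sigma^{-2n}$, and $\partial_1^nw-\zeta^0$ is negligible. Hence
\[
\frac12\le|(\zeta,\partial_1^nw)_{L^2}|\lesssim\sigma^{-2n}y^{-an}|\rho^{an}\partial_1^n\zeta|_{L^2}.
\]
Since $y\ge t/(2\sigma)$, this is \eqref{out}.
\end{proof}

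\subsection{Ill-posedness and growth}\label{seclower}

\begin{theorem}\label{thsharp}
Let Assumption \ref{asscontact} hold, and let $n\ge1$, $a\ge1$ and $m\ge0$.\\
{\bf i.} If $m<(2-a)n$, then for every $t\ne0$ there is $U\in\Ya$ such that $S(t)U\notin\Ya$.\\
{\bf ii.} If $m\ge(2-a)n$, then $\|S(t)\|_{\Ya\to\Ya}\simeq\langle t\rangle^{(2n-m)_+}$ for all $t\in\RR$.
\end{theorem}

\begin{proof}
We may assume that $t>0$. Let $V$ be given by Proposition \ref{proppacket}. If $r_i\le\sigma^{-3/2}$, then \eqref{bern} gives
\begin{equation}\label{PV}
P_{i,2}(V)\lesssim r_i^{(a-1)j}(1+r_i\sigma^2)^jc_i(V,2\sigma)\lesssim\sigma^{(2-3a/2)j}c_i(V,2\sigma).
\end{equation}
By \eqref{bern} and \eqref{conc}, the other discs contribute $O(\sigma^{-\infty})$ to \eqref{glue}. Therefore
\begin{equation}\label{normV}
|V|_{\Ya}\lesssim\sigma^m+\sigma^{(2-3a/2)n}.
\end{equation}
If $m<(2-a)n$, we fix $t$ and let $\sigma\to\infty$ in \eqref{out} and \eqref{normV}. This shows that $S(t)$ is not bounded on $\Ya$. By the closed graph theorem, it does not map this space into itself.

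If $(2-a)n\le m<2n$ and $t$ is large, we take $t/\eta\le\sigma<2t/\eta$ and obtain $\|S(t)\|\gtrsim t^{2n-m}$. If $t$ is bounded or $m\ge2n$, the lower bound follows from $|S(t)U|_{\Ya}\ge|U|_\XX$ for a fixed $U\ne0$. The upper bound is Theorem \ref{thmain}.
\end{proof}

\section{Weaker weights in corner domains}\label{seccorner}

We now consider $0\le a<1$. Proposition \ref{propkey} still applies, so only the low frequencies need a new argument. We expand harmonic functions at a corner in \S\ref{secexp} and estimate the low frequencies in \S\ref{seclow}. We show in \S\ref{secobs} that the resulting condition on the angles is necessary, and conclude in \S\ref{secclass}.

\begin{assumption}\label{asscorner}
Assumption \ref{assgen} holds with $d=1$. There is a finite non-empty set of corners, which are the centers of disjoint discs of radius $R_0$. In each disc, after a translation and possibly a reflection in $x$, the domain $\Omega$ is given in polar coordinates by
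\[
\mathcal S=\{0<r<R_0,\ -\omega<\theta<0\},\qquad 0<\omega\le\pi,
\]
the free surface is $(0,R_0)$, and $\rho(x)=x$. The angle $\omega$ may depend on the corner. Outside these discs, $\delta$ has a positive lower bound on $\GD$.
\end{assumption}

This covers the setting of \cite[\S6.3]{LM} and implies Assumption \ref{asscontact}. At a given corner we write $\nu=\pi/\omega$, and $\chi$ denotes a smooth radial cutoff, equal to $1$ for $r\le R_0/2$ and to $0$ for $r\ge3R_0/4$. The relevant condition on the angle is
\begin{equation}\label{angle}
\nu\in2\NN,\qquad\text{or}\qquad(1-a)n<\nu,\qquad\text{or}\qquad(1-a)n=\nu\ \text{ and }\ a>0.
\end{equation}

\subsection{Expansions at a corner}\label{secexp}

Let $K=n+3$. A \emph{chain} is a family $\phi_0,\dots,\phi_K\in H^1(\mathcal S)$ such that, weakly and for $k<K$,
\[
\Delta\phi_k=0,\qquad\partial_\theta\phi_k=0\ \text{ on }\{\theta=-\omega\},\qquad\dz\phi_k=\phi_{k+1}\ \text{ on }\{\theta=0\}.
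\]
Its size is $\sum_k\|\phi_k\|_{H^1(\mathcal S)}$. Each component $f$ of an element of $\XX^\infty$ generates the chain $\phi_k=(G_0^kf)^\mfh$.

Define $p:\RR\to\NN$ by $p(\mu)=0$ for $\mu<0$ and, for $\mu\ge0$,
\[
p(\mu)=\begin{cases}
p(\mu-1)+1&\text{if }\mu\in\nu\NN,\\
(p(\mu-1)-1)_+&\text{if }\mu\in\nu(\NN+\frac12),\\
p(\mu-1)&\text{otherwise}.
\end{cases}
\]
This function is supported in $\NN+\nu\NN$. There are two cases.\\
- If $\nu=2q$ is even, then $p(\mu)=1$ when $\mu\in\NN$ is congruent to one of $0,\dots,q-1$ modulo $2q$, and $p(\mu)=0$ otherwise.\\
- If $\nu\notin2\NN$, then $p$ is the indicator function of $\NN$ on $(-\infty,\nu)$. Moreover, $p(\nu)=1$ if $\nu\notin\NN$, and $p(\nu)=2$ if $\nu$ is odd.

\begin{lemma}\label{lemexp}
For every chain of size at most $1$, and for $0<x\le R_0/2$,
\[
\phi_0(x,0)=\sum_{0\le\mu\le n+1}\ \sum_{0\le l<p(\mu)}c_{\mu,l}\,x^\mu\log^lx+w(x),
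\]
where $|c_{\mu,l}|\lesssim1$ and $|\dx^kw|\lesssim x^{n+1-k}$ for $0\le k\le n+1$. The coefficients depend linearly on the chain.
\end{lemma}

\begin{proof}
The traces of the $\phi_k$ belong to every $L^q$, $q<\infty$. The Mellin transforms
\[
\widehat\psi_k(\mu)=\int_0^\infty x^{-\mu-1}(\chi\phi_k)(x,0)\,{\rm d}x
\]
are thus holomorphic in $\re\mu<0$, and bounded on closed vertical strips of this half-plane. Green's formula for $\chi\phi_k$ and the harmonic function $r^{-\mu}\cos(\mu(\theta+\omega))$ gives, for $k<K$ and $\re\mu<0$,
\begin{equation}\label{mellin}
\mu\sin(\mu\omega)\,\widehat\psi_k(\mu)+\cos(\mu\omega)\,\widehat\psi_{k+1}(\mu-1)=\mathcal E_k(\mu),
\end{equation}
where $\mathcal E_k(\mu)=\int_{\mathcal S}\Delta(\chi\phi_k)\,r^{-\mu}\cos(\mu(\theta+\omega))$.

The function $\Delta(\chi\phi_k)$ is supported in $R_0/2\le r\le3R_0/4$. It is bounded in $H^{K-k}$, by regularity for the Neumann problem on a flat boundary. Hence $\mathcal E_k$ is entire, and integrations by parts in $\log r$ show that it is $O(e^{\omega|\im\mu|}\langle\mu\rangle^{k-K})$ on vertical strips. By descending induction on $k$, \eqref{mellin} extends $\widehat\psi_k$ meromorphically to $\re\mu<K-k$. Its poles are real, and away from them it is $O(\langle\mu\rangle^{k-K})$ on closed vertical strips.

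Testing the equation for $\phi_k$ with $\chi$ gives $\widehat\psi_{k+1}(-1)=\mathcal E_k(0)$. The pole of $\widehat\psi_k$ at $0$ is therefore at most simple. The positive zeros of $\sin(\mu\omega)$ and $\cos(\mu\omega)$ are simple, and lie in $\nu\NN$ and $\nu(\NN+\frac12)$ respectively. The same induction thus shows that the pole of $\widehat\psi_k$ at $\mu$ has order at most $p(\mu)$.

We now write $(\chi\phi_0)(x,0)=\frac1{2\pi\ii}\int_{\re\mu=-1/2}\widehat\psi_0(\mu)x^\mu{\rm d}\mu$, and move the line slightly to the right of $\re\mu=n+1$. The residues give the finite sum. The remaining integral can be differentiated $n+1$ times, since $K=n+3$.
\end{proof}

\begin{remark}\label{remtest}
Let $\psi\in C_c^\infty(\GD)$ be non-negative and non-zero. Then $\psi^\mfh\geq0$, since $|\psi^\mfh|$ has the same trace and energy, and so $\psi^\mfh>0$ in $\Omega$. Near a corner, separation of variables gives
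\[
\psi^\mfh=\sum_{l\ge0}b_l\,r^{(l+1/2)\nu}\sin\big((l+\tfrac12)\nu|\theta|\big),\qquad b_0>0 .
\]
Thus $\dz\psi^\mfh(x,0)\sim-\frac\nu2b_0x^{\nu/2-1}$. If $\nu\notin2\NN$, then $p(\nu/2-1)=0$, and the lemma (with $n\geq\nu$) shows that $(0,\psi)\notin\XX^m$ for large $m$. If $\omega>\pi/2$, the exponent is negative and $(0,\psi)\notin\XX^2$. These data are excluded from $\YY^n$ for large $n$, but they belong to $\YY^{n,0}_2$ for all $n$.
\end{remark}

\subsection{The low frequencies}\label{seclow}

Near a corner we have $\delta(x)\simeq x$. We can thus fix $\kappa\in(0,1]$ so small that, whenever $r_i\le\kappa$, the interval $x_i+r_iD_5$ lies in $(0,R_0r_i/(2\kappa))$ in the coordinates of some corner. On this interval $x\simeq r_i$. The number of such indices with $r_i$ in a given dyadic range is bounded.

We first improve the second inequality of \eqref{glue}, so that constants are not penalized near the corners.

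\begin{lemma}\label{lemglue}
Under Assumption \ref{asscorner}, for $1\le j\le n$ and $U\in\XX$,
\[
N_j(U)^2\lesssim\sum_{r_i\le\kappa}Q_{i,2}(U)^2+\sum_{r_i>\kappa}P_{i,2}(U)^2 .
\]
\end{lemma}

\begin{proof}
Call the right-hand side $\Sigma$. Again, only $f=Z^j\psi$ needs an argument. After subtracting the pieces $\chi f$ attached to the corners, what remains vanishes on the discs with $r_i\le\kappa$, and is handled as in Lemma \ref{lemloc}.

At a corner, set $H(y)=(\chi f)(e^y)$. If $c>0$ is small, two points $e^y,e^{y'}\in(0,R_0)$ with $|y-y'|\le c$ lie in a common interval $x_i+r_iD_2$. Therefore
\[
\iint_{|y-y'|\le c}\frac{|H(y)-H(y')|^2}{|y-y'|^2}\,{\rm d}y\,{\rm d}y'\lesssim\Sigma .
\]
By Strichartz's trace theorem \cite{Strichartz,LT}, a function on $\RR$ for which this integral is finite extends to $\RR\times(-\omega,0)$, with Dirichlet energy bounded by a constant times the integral. The exponential map sends this strip conformally onto the infinite sector. We obtain an extension of $\chi f$ of energy $\lesssim\Sigma$. Its trace vanishes on $(3R_0/4,R_0)$, so by Poincar\'e's inequality we can cut it off in $3R_0/4<r<R_0$ with the same bound.
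\end{proof}

\begin{lemma}\label{lemlow}
Let $0\le a<1$, and assume that \eqref{angle} holds at every corner. There is $\epsilon>0$ such that, if $V$ has frequency at most $\sigma$ and $r_i\sigma^2\le\kappa$, then
\[
Q_{i,4}(V)\lesssim(r_i\sigma^2)^\epsilon\,\sigma^{2(1-a)j}|V|_\XX\qquad(1\le j\le n).
\]
\end{lemma}

\begin{proof}
Consider a chain of size at most $1$, and let $f=x^{aj}\dx^j\phi_0(x,0)$. We claim that, for some $\epsilon\in(0,1/2]$,
\begin{equation}\label{pointwise}
|f(x)|\lesssim1,\qquad|xf'(x)|\lesssim x^\epsilon\qquad(0<x\le R_0/2).
\end{equation}
We check this on each term of Lemma \ref{lemexp}. It holds for $w$. A monomial $x^k$, $k\in\NN$, contributes zero, a constant, or a positive power of $x$. If $\nu$ is even there are no other terms. Otherwise, the remaining terms have $\mu\ge\nu\ge(1-a)j$. They contribute $x^{\mu-(1-a)j}$ times powers of $\log x$, which is acceptable unless $\mu=\nu=(1-a)j$. In that case $a>0$ by \eqref{angle}, so that $j>\nu$. The terms in question are $x^\nu$, and $x^\nu\log x$ if $\nu$ is odd. Their $j$-th derivatives are multiples of $x^{\nu-j}$, so they contribute a constant. This proves \eqref{pointwise}.

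Now let $V=(\zeta,\psi)$ with $|V|_\XX=1$, and $\lambda=\sigma^2$. The families
\[
\lambda^{-k}(G_0^k\psi)^\mfh(X/\lambda)\qquad\text{and}\qquad\sigma^{-1}\lambda^{-k}(G_0^k\zeta)^\mfh(X/\lambda)
\]
are chains. The $L^2$ norm of each gradient, and of each trace except that of $\psi$ itself, is bounded by one of the numbers $\sigma^{-l}|\bA^lV|_\XX\le1$. After adding a constant to $\psi$, both chains have size $\lesssim1$. By \eqref{pointwise}, for $\lambda x\le R_0/2$,
\[
|Z^j\zeta|\lesssim\sigma\lambda^{(1-a)j},\qquad|x\dx Z^j\psi|\lesssim(\lambda x)^\epsilon\lambda^{(1-a)j}.
\]
By the choice of $\kappa$, these bounds apply on $x_i+r_iD_4$. They give $Q_{i,4}(V)\lesssim\big((r_i\lambda)^{1/2}+(r_i\lambda)^\epsilon\big)\lambda^{(1-a)j}$.
\end{proof}

\subsection{The obstruction due to the angles}\label{secobs}

When \eqref{angle} fails, smooth elements of $\Ya$ cannot contain the first singular term of the expansion. We show that the flow creates this term.

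\begin{proposition}\label{propobs}
Let Assumption \ref{asscorner} hold, $0\le a<1$ and $m\ge0$. If \eqref{angle} fails at some corner, there is no $T>0$ such that $S(t)\Ya\subset\Ya$ for all $0\le t\le T$.
\end{proposition}

\begin{proof}
At this corner, $\nu\notin2\NN$ and $\nu\le n$. Let $\ell=c_{\nu,p(\nu)-1}$ be the coefficient of $x^\nu$ if $\nu\notin\NN$, and of $x^\nu\log x$ if $\nu$ is odd. We write $\ell(\psi)$ for its value on the chain generated by $\psi$. By Lemma \ref{lemexp}, $\ell$ is continuous on $D(G^{K+1})$. We assume that $T$ exists and derive a contradiction.

\medskip\noindent{\bf Step 1.} We show that $\ell(\psi)=0$ if $(\zeta,\psi)\in\XX^\infty\cap\Ya$. In this case $Z^n\psi\in H^{1/2}(0,R_0/2)$. If $(1-a)n>\nu$ and $\ell(\psi)\ne0$, then $Z^n\psi$ is equivalent at $0$ to a non-zero multiple of $x^{\nu-(1-a)n}$. It then fails to be in $L^q$ for large $q$, which is impossible. Otherwise $a=0$ and $n=\nu$. Then $Z^n\psi-n!\,\ell(\psi)\log x\in H^1(0,R_0/2)$, whereas $\log x\notin H^{1/2}(0,R_0/2)$.

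\medskip\noindent{\bf Step 2.} We show that
\begin{equation}\label{L2bound}
|\ell(\psi)|\lesssim|\psi|_{L^2(\GD)}\qquad\text{for all }\psi\in D(G^{K+1}).
\end{equation}
Let $\mathcal K$ be the set of $\psi\in D(G^\infty)=\bigcap_kD(G^k)$ whose coefficients $c_{\mu,l}$ vanish at all the corners. It has finite codimension. If $\psi\in\mathcal K$, then $Z^j\psi$ is Lipschitz near the corners for $j\le n$, so that $Q_{i,2}((0,\psi))=O(r_i)$ for $r_i\le\kappa$. By Lemma \ref{lemglue} and Proposition \ref{propell}, $(0,\psi)\in\Ya$.

Step 1 now gives $\ell(\cos(t\sqrt G)\psi)=0$ for $0\le t\le T$. Differentiating at $t=0$, we see that all the forms $\ell\circ G^k$ vanish on $\mathcal K$. They are thus linearly dependent on $D(G^\infty)$: there is a polynomial $\mathsf P\ne0$ such that $\ell\circ\mathsf P(G)=0$ on this space.

By the Riesz theorem, $\ell(\psi)=((1+G)^{K+1}\psi,v)_{L^2}$ for some $v\in L^2$. This vector is orthogonal to $\mathsf P(G)D(G^\infty)$, so its spectral measure is carried by the zeros of $\mathsf P$. Hence $v\in D(G^{K+1})$, which proves \eqref{L2bound}.

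\medskip\noindent{\bf Step 3.} We construct a chain with $\ell\ne0$ in the infinite sector, which decays at infinity. Let $\gamma(\mu)=-\mu\tan(\mu\omega)$, and define $\mathcal M_0,\dots,\mathcal M_{K+1}$ by
\[
\mathcal M_k(\mu-k)=\frac{e^{\mu^2}\mathsf Q(\mu)}{(\mu-\nu)^{p(\nu)}}\prod_{l=0}^{k-1}\gamma(\mu-l).
\]
Here $\mathsf Q$ is a polynomial with $\mathsf Q(\nu)\ne0$, chosen to cancel all the poles other than $\nu$ of these products in $|\re\mu|\le K+2$. Note that $\mathcal M_{k+1}(\mu-1)=\gamma(\mu)\mathcal M_k(\mu)$.

We claim that in the strip $-5/4\le\re\mu\le1/4$, the function $\mathcal M_k$ has at most a simple pole at $0$ and no other pole. The only candidate is $\nu-k$. If it lies in the strip, then $k\ge1$, and $-1/4\le\nu-l\le\nu$ for $0\le l<k$. The only pole of $\gamma$ in $[-1/4,\nu]$ is $\nu/2$, and $\nu-l\ne\nu/2$ because $\nu\notin2\NN$. The product is thus regular at $\mu=\nu$, and it vanishes there since $\gamma(\nu)=0$. This proves the claim if $p(\nu)=1$. If $\nu$ is odd, then $k=\nu$ or $k=\nu+1$. In the first case a simple pole at $0$ remains. In the second case the factor $\gamma(\mu-\nu)$ removes the pole.

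We now define
\[
\Phi_k(r,\theta)=\frac1{2\pi\ii}\int_{\re\mu=-1/4}\mathcal M_k(\mu)\,r^\mu\,\frac{\cos(\mu(\theta+\omega))}{\cos(\mu\omega)}\,{\rm d}\mu .
\]
These functions are harmonic, satisfy the Neumann condition at $\theta=-\omega$, and obey
\begin{equation}\label{decay}
|\Phi_k|+r|\nabla\Phi_k|\lesssim r^{-1/4}.
\end{equation}
Moving the line to $\re\mu=1/4$ shows that $\Phi_k$ is bounded and $|\nabla\Phi_k|\lesssim r^{-3/4}$, so $\Phi_k$ is $H^1$ near the vertex. By the claim,
\[
\dz\Phi_k(x,0)=\frac1{2\pi\ii}\int_{\re\mu=-5/4}\mathcal M_{k+1}(\mu)x^\mu\,{\rm d}\mu=\Phi_{k+1}(x,0)\qquad(k\le K).
\]
Finally, $\mathcal M_0$ has a pole of order exactly $p(\nu)$ at $\nu$. The value $\ell_0$ of $\ell$ on the chain $(\Phi_k)_{k\le K}$ is therefore non-zero.

\medskip\noindent{\bf Step 4.} We transplant this chain to $\Omega$. For $\lambda\ge1$, let $\Phi_k^\lambda=\chi\,\Phi_k(\lambda\,\cdot)$, extended by zero. We equip $\mathcal V$ with the scalar product
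\[
(u,v)_\lambda=\int_\Omega\nabla u\cdot\nabla\bar v+\lambda\int_{\GD}u\bar v .
\]
Define the contraction $\mathcal R$ of $\mathcal V$ by $(\mathcal Ru,v)_\lambda=\lambda\int_{\GD}u\bar v$. Thus $\mathcal Ru$ is the harmonic extension of $(1+G/\lambda)^{-1}u_{|\GD}$. Green's formula, together with \eqref{decay} on the support of $\nabla\chi$, gives
\[
(\Phi_k^\lambda,v)_\lambda=\lambda\int_{\GD}(\Phi_k^\lambda+\Phi_{k+1}^\lambda)\bar v+O(\lambda^{-1/4})\|v\|_\lambda\qquad(k\le K).
\]
Let $u_l=\sum_{k\le l}\binom lk\Phi_k^\lambda$. By Pascal's rule, $\mathcal Ru_{l+1}=u_l+O(\lambda^{-1/4})$ for $l\le K$, in the norm $\|\cdot\|_\lambda$.

Let $\psi_\lambda$ be the trace of $\mathcal R^{K+1}u_{K+1}$. It belongs to $D(G^{K+1})$, and it is bounded in $L^2(\GD)$ since the $\Phi_k$ are bounded. For $l\le K$,
\[
\big((1+G/\lambda)^l\psi_\lambda\big)^\mfh=\mathcal R^{K+1-l}u_{K+1}=u_l+O(\lambda^{-1/4}).
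\]
Inverting this triangular system gives $\lambda^{-k}(G^k\psi_\lambda)^\mfh=\Phi_k^\lambda+O(\lambda^{-1/4})$ for $k\le K$. After rescaling, the chain $\lambda^{-k}(G^k\psi_\lambda)^\mfh(\cdot/\lambda)$ thus converges to $(\Phi_k)$ in $H^1(\mathcal S)$ as $\lambda\to\infty$. By Lemma \ref{lemexp}, $\lambda^{-\nu}\ell(\psi_\lambda)\to\ell_0\ne0$. This contradicts \eqref{L2bound}.
\end{proof}

\subsection{The full range of exponents}\label{secclass}

\begin{theorem}\label{thcorner}
Let Assumption \ref{asscorner} hold and $n\ge1$. Let either $a>0$ and $m\ge0$, or $a=0$ and $m\ge2n$. Then \eqref{CP} is well posed in $\Ya$ if and only if $m\ge(2-a)n$ and \eqref{angle} holds at every corner. In that case \eqref{mainest} holds, with $C$ depending also on $\Omega$, and
\[
\|S(t)\|_{\Ya\to\Ya}\simeq\langle t\rangle^{(2n-m)_+}.
\]
\end{theorem}

\begin{remark}
It is shown in \cite[\S4.5]{LM} that $\XX^{2n}$ controls $n$ unweighted derivatives if all the angles are less than $\pi/n$. Such a control implies $\YY_0^{n,2n}=\XX^{2n}$, and hence well-posedness in this space. The case $a=0$ of the theorem shows that the control fails as soon as one angle is at least $\pi/n$ and is not of the form $\pi/(2q)$.
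\end{remark}

\begin{proof}
If $a\ge1$, then \eqref{angle} is automatic, and the result follows from Theorems \ref{thmain} and \ref{thsharp}. Let $a<1$. By Proposition \ref{propobs}, condition \eqref{angle} is necessary, and we assume it from now on.

Suppose that $m\ge(2-a)n$, so that $m>0$. Lemma \ref{lemlow} and Schur's test give
\[
\sum_iQ_{i,4}(L_iU)^2\lesssim\sum_\sigma\sigma^{4(1-a)j}|\Pi_\sigma U|_\XX^2\lesssim|U|_{\XX^m}^2,
\]
and likewise for $S(t)U$. Since $L_i=0$ when $r_i>\kappa$, Lemma \ref{lemglue} and \eqref{PQ} yield
\[
N_j(S(t)U)^2\lesssim\sum_iQ_{i,2}(L_iS(t)U)^2+\sum_iP_{i,2}\big((1-L_i)S(t)U\big)^2 .
\]
Proposition \ref{propkey} now gives \eqref{Nj}. Well-posedness and \eqref{mainest} follow as in Theorem \ref{thmain}.

It remains to prove the necessity of $m\ge(2-a)n$ and the lower bound on $\|S(t)\|$. Both are immediate if $a=0$, so let $0<a<1$. By the proof of Theorem \ref{thsharp}, it is enough to establish \eqref{normV} for the packet $V$ of Proposition \ref{proppacket}. We use Lemma \ref{lemglue}. The discs with $r_i\ge\sigma^{-3/2}$ contribute $O(\sigma^{-\infty})$, as before. For $\kappa/(4\sigma^2)<r_i<\sigma^{-3/2}$, the bound \eqref{PV} still holds, because $1+r_i\sigma^2\simeq r_i\sigma^2$. By Lemma \ref{lemlow}, the remaining discs contribute to $N_j(V)$ at most $C\sigma^{2(1-a)j}\le C\sigma^{(2-3a/2)j}$. This proves \eqref{normV} and the theorem.
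\end{proof}

\end{document}
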